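\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\1}{{\mathbf{1}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cT}{{\mathcal{T}}}

\title{Discrepancy Bounds for Negatively Dependent Random Points via One-Sided Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the probabilistic star discrepancy bound for $\gamma$-negatively dependent random points from [M.~Gnewuch, N.~Hebbinghaus, Ann. Appl. Probab.~31 (2021), 1944--1965]. The proof only has to rule out that certain sets contain too few points. It therefore needs neither Bernstein's inequality nor a chaining depth adapted to the sample size, and a simple rounding rule replaces the known estimates for bracketing numbers.

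The argument uses only half of the original dependence assumption and yields better constants. In particular, $N$ Monte Carlo points in dimension $d$ have expected star discrepancy at most $2.17\sqrt{d/N}$. We also shorten the proof that Latin hypercube samples, padded or not, satisfy the assumption.
\end{abstract}

\section{Introduction}

How evenly a finite set fills the unit cube is commonly measured by comparing, for each box anchored at the origin, the proportion of points in the box with its volume. For a multiset $P$ of $N$ points in $[0,1)^d$ this leads to the \emph{star discrepancy}
\begin{equation*}
D_N^*(P) := \sup_{y\in[0,1]^d} \left| \frac{|P\cap[0,y)|}{N} - \lambda^d([0,y)) \right|,
\end{equation*}
where $[0,y) := \prod_{j=1}^d [0,y_j)$ and $\lambda^d$ is the Lebesgue measure. By the Koksma--Hlawka inequality, it controls the error of the equal-weight quadrature with nodes $P$, see \cite{Nie92}. In high dimensions one is thus interested in the least number $N^*(\varepsilon,d)$ of points with which star discrepancy at most $\varepsilon$ can be achieved.

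Heinrich, Novak, Wasilkowski, and Wo\'zniakowski \cite{HNWW01} showed that for all $d,N\in\N$ some $N$-point set satisfies
\begin{equation}\label{hnww}
D_N^*(P) \le C\sqrt{\frac dN}
\end{equation}
with an absolute constant $C$, so that $N^*(\varepsilon,d)\le\lceil C^2 d\varepsilon^{-2}\rceil$. Neither the exponent of $d$ nor that of $\varepsilon^{-1}$ can be lowered in a polynomial bound of this kind, see \cite{Hin04,Dic26}. Aistleitner \cite{Ais11} found a more elementary proof of \eqref{hnww}, which gives $C=9.65$. Later work reduced this value to $2.5287$ \cite{GH21}, $2.4968$ \cite{GPW21}, $2.4631832$ \cite{Wei26}, and $2.3463$ \cite{Suz26a}.

Gnewuch and Hebbinghaus \cite{GH21} extended the bound to dependent points. Their main result, \cite[Theorem~4.4]{GH21}, concerns uniformly distributed random points $X=(X_n)_{n=1}^N$ that are $\cD_0^d$-$e^{\rho d}$-negatively dependent for some $\rho\ge0$, see Definition~\ref{Def_dep}. It states that for all $c>0$
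\begin{equation}\label{GH}
\PP\left( D_N^*(X)\le c\sqrt{\frac dN}\,\right) \ge 1-e^{-(1.6741\,c^2-10.7042-\rho)d}.
\end{equation}
Monte Carlo points are covered with $\rho=0$ and Latin hypercube samples with $\rho=1$.

The proofs in \cite{Ais11,AH14,GH21,GPW21,Suz26a}, and the variant for bounded independence in \cite{Suz26b}, share one scheme. A test box is cut into a coarse box and a chain of ever thinner differences of boxes, with the help of covers whose size is estimated separately. The coarse box is handled by Hoeffding's inequality and the thin sets by Bernstein's inequality. The latter is needed because the \emph{excess} of points in a thin set has a tail of Poisson type. The chain must then be stopped at a depth that depends on $N$, and the resulting error terms have to be balanced.

The purpose of this paper is to give a simpler proof of \eqref{GH}. It rests on two observations.
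\begin{itemize}
\item[(O1)] Excesses need not be considered at all. An excess in a box is a \emph{deficit} in its complement. If boxes and their complements are both approximated from the inside, then only deficits occur along the chain. The deficit of a set is sub-Gaussian, with variance parameter proportional to its volume, however thin the set is. Hence one inequality serves all levels, and the chain can be continued indefinitely.
\item[(O2)] Suitable approximating boxes are obtained by rounding the partial products $y_1, y_1y_2,\ldots,y_1\cdots y_d$ one after another. They are indexed by monotone integer sequences, so a binomial coefficient counts them.
\end{itemize}
The result is Theorem~\ref{main}, which is \eqref{GH} with $1.7\,c^2-8$ in place of $1.6741\,c^2-10.7042$ and under a weaker assumption. It gives $C=2.17$ in \eqref{hnww}.

Several ingredients are not new. The use of chaining for the star discrepancy, and the selection of the chain from fine to coarse, are taken from \cite{Ais11,GH21}; chaining with brackets for general function classes is treated, by means of truncation, in \cite{Oss87}. Sub-Gaussian lower tails of sums of nonnegative variables are classical, see, e.g., \cite{Mau03}. The device of combining dependent summands through the convexity of the exponential function appears in \cite[Section~5]{Hoe63} and \cite{Jan04}. The closest relative of (O2) is Thi\'emard's recursive cover \cite{Thi01}, whose size is also bounded by a binomial coefficient, see \cite{Gne24}. We have not seen the arrangement (O1) or the rounding rule (O2) elsewhere.

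Section~\ref{EXP} contains the one exponential inequality we need. In Section~\ref{LHS} we reprove the negative dependence of Latin hypercube samples; this is used only in Corollary~\ref{Cor}. The main theorem is stated and proved in Section~\ref{PDB}. Its proof consists of Lemma~\ref{deficit}, Lemma~\ref{rounding}, and the two steps at the end of the paper, and it relies on no result from the literature beyond the inequalities of Jensen and Markov.

Throughout, $[N]:=\{1,\ldots,N\}$, $\lambda:=\lambda^1$, and $\1_S$ is the indicator function of a set $S$. Complements $S^c$ are taken in $[0,1)^d$.

\section{Negative Dependence and an Exponential Inequality}
\label{EXP}

We recall the notion of dependence from \cite{GH21}, in the form it takes for uniformly distributed points. Let
\begin{equation*}
\cC_0^d := \{[0,y) \,|\, y\in[0,1]^d\}
\hspace{3ex}\text{and}\hspace{3ex}
\cD_0^d := \{B\setminus A \,|\, A,B\in\cC_0^d\}.
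\end{equation*}
Since $\emptyset$ and $[0,1)^d$ lie in $\cC_0^d$, the class $\cD_0^d$ contains all anchored boxes and their complements.

\begin{definition}\label{Def_dep}
Let $\gamma\ge1$, and let each of the random points $X_1,\ldots,X_N$ be uniformly distributed in $[0,1)^d$. The points are \emph{lower $\cD_0^d$-$\gamma$-negatively dependent} if
\begin{equation}\label{lower}
\PP\left(\bigwedge_{n\in u} X_n\notin S\right) \le \gamma\,\big(1-\lambda^d(S)\big)^{|u|}
\hspace{3ex}\text{for all $S\in\cD_0^d$, $u\subseteq[N]$.}
\end{equation}
They are \emph{$\cD_0^d$-$\gamma$-negatively dependent} if, in addition, \eqref{lower} holds with $S^c$ in place of $S$.
\end{definition}

The \emph{deficit} of a measurable set $S\subseteq[0,1)^d$ is the random variable
\begin{equation*}
\Delta(S) := \lambda^d(S)-\frac1N\sum_{n=1}^N \1_S(X_n).
\end{equation*}
It is additive over disjoint unions, and it satisfies $\Delta(S)\le\lambda^d(S)$ and $\Delta(S^c)=-\Delta(S)$. The next lemma combines the product expansion of Panconesi and Srinivasan \cite{PS97} with the usual proof of Hoeffding's lemma \cite{Hoe63}.

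\begin{lemma}\label{deficit}
Assume \eqref{lower}. Let $S\in\cD_0^d$ and $v:=\min\{\lambda^d(S),1/4\}$. Then
\begin{equation*}
\E\big[e^{t\Delta(S)}\big] \le \gamma\exp\left(\frac{vt^2}{2N}\right)
\hspace{3ex}\text{for all $t\ge0$.}
\end{equation*}
\end{lemma}

\begin{proof}
With $p:=\lambda^d(S)$ and $s:=t/N$ we have
\begin{equation*}
e^{t\Delta(S)} = e^{Nps}\prod_{n=1}^N \Big(e^{-s}+(1-e^{-s})\1_{S^c}(X_n)\Big).
\end{equation*}
Multiplying out gives nonnegative coefficients, so \eqref{lower} can be applied to each term. This yields
\begin{equation*}
\E\big[e^{t\Delta(S)}\big] \le \gamma\, e^{Nps}\big(e^{-s}+(1-e^{-s})(1-p)\big)^N = \gamma\, e^{N\psi(s)},
\end{equation*}
where $\psi(s):=ps+\ln(1-p+pe^{-s})$. Now $\psi(0)=\psi'(0)=0$ and $\psi''(s)=r(1-r)$ with $r:=pe^{-s}/(1-p+pe^{-s})$. For $s\ge0$ we have $0\le r\le p$, hence $\psi''(s)\le v$ and $\psi(s)\le vs^2/2$.
\end{proof}

\section{Latin Hypercube Samples and Their Padded Versions}
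\label{LHS}

This section supplies the main dependent examples. Theorem~\ref{Thm_LHS} is essentially \cite[Theorem~3.6]{GH21}, and we keep the reduction to dimension one from that paper. The case-by-case computations in \cite[Lemma~3.4]{GH21} are replaced by \emph{Maclaurin's inequality} \cite[Theorem~52]{HLP52}: for $f_1,\ldots,f_M\ge0$ and $1\le k\le M$,
\begin{equation}\label{maclaurin}
\binom Mk^{-1}\sum_{w\subseteq[M],\,|w|=k}\ \prod_{i\in w} f_i \le \left(\frac1M\sum_{i=1}^M f_i\right)^k.
\end{equation}
An inequality of this type is applied to generalized stratified sampling in \cite{WGH20}.

\begin{definition}
Let $\pi_1,\ldots,\pi_d$ be uniformly random bijections from $[N]$ to $\{0,\ldots,N-1\}$, let $U_{n,j}$, $n\in[N]$, $j\in[d]$, be uniform in $[0,1)$, and let all of these be independent. For $0\le d'\le d$ define $X^{(d')}=(X_n^{(d')})_{n=1}^N$ by
\begin{equation*}
X^{(d')}_{n,j} := \begin{cases} (\pi_j(n)+U_{n,j})/N & \text{if $j\le d'$,}\\ U_{n,j} & \text{if $j>d'$.}\end{cases}
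\end{equation*}
Then $X^{(0)}$ is a \emph{Monte Carlo sample} and $X^{(d)}$ is a \emph{Latin hypercube sample} (LHS), see \cite{MBC79}. For $0<d'<d$ one speaks of an LHS \emph{padded by Monte Carlo}.
\end{definition}

Each of these points is uniformly distributed. For $a,b\in[0,1]$ we put $\delta(a,b):=1$ if $a=0$ or $Nb\in\Z$, and $\delta(a,b):=e$ otherwise.

\begin{lemma}\label{one_d}
Let $(X_n)_{n=1}^N$ be an LHS in $[0,1)$ and $0\le a\le b\le1$. Let either $I=[a,b)$ and $J=[0,b)$, or $I=[b,1)$ and $J=[0,a)\cup[b,1)$. Then for all disjoint $u,w\subseteq[N]$
\begin{equation*}
\PP\left(\bigwedge_{n\in u}X_n\in I\ \wedge\ \bigwedge_{n\in w}X_n\in J\right) \le \delta(a,b)\,\lambda(I)^{|u|}\lambda(J)^{|w|}.
\end{equation*}
\end{lemma}

\begin{proof}
Call the intervals $[i/N,(i+1)/N)$ \emph{cells}. Suppose that $k$ points are placed, uniformly and independently, in $k$ distinct cells drawn at random from $M$ given ones. By \eqref{maclaurin}, they all fall into a set $T$ with probability at most $\mu^k$, where $\mu$ is the average fraction of a given cell that is covered by $T$. Taking all $N$ cells, we get
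\begin{equation}\label{one_set}
\PP\left(\bigwedge_{n\in u}X_n\in T\right)\le\lambda(T)^{|u|}
\hspace{3ex}\text{for all $u\subseteq[N]$.}
\end{equation}
This proves the lemma if $u$ or $w$ is empty, and also if $a=0$, since then $I=J$.

In the remaining case we condition on positions of the points $X_n$, $n\in u$, in $I$. A cell that meets $I$ is contained in $J$ unless it has $b$ in its interior. So at least $|u|-\eta$ of the occupied cells lie in $J$, where $\eta:=0$ if $Nb\in\Z$ and $\eta:=1$ otherwise. Let $\mu$ be the average fraction of a free cell covered by $J$. Including $|u|-\eta$ fully covered cells cannot decrease this average, whence $\mu\le N\lambda(J)/(N-\eta)$. As $|w|\le N-1$, the conditional probability that $X_n\in J$ for all $n\in w$ is at most
\begin{equation*}
\mu^{|w|} \le \left(\frac N{N-\eta}\right)^{N-1}\lambda(J)^{|w|} \le \delta(a,b)\,\lambda(J)^{|w|}.
\end{equation*}
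It remains to multiply by \eqref{one_set} for $T=I$.
\end{proof}

\begin{theorem}\label{Thm_LHS}
Let $a,b\in[0,1]^d$, and let $S$ be the set $[0,b)\setminus[0,a)$ or its complement. Then for $0\le d'\le d$ and all $u\subseteq[N]$
\begin{equation*}
\PP\left(\bigwedge_{n\in u}X^{(d')}_n\in S\right) \le \lambda^d(S)^{|u|}\prod_{j=1}^{d'}\delta(a_j,b_j).
\end{equation*}
In particular, $X^{(d')}$ is $\cD_0^d$-$e^{d'}$-negatively dependent.
\end{theorem}

\begin{proof}
Replacing each $a_j$ by $\min\{a_j,b_j\}$ does not change $S$ and does not increase $\delta(a_j,b_j)$, so we may assume $a\le b$. The samples $X^{(j)}$ and $X^{(j-1)}$ differ only in their $j$th coordinates, and in both samples these are independent of all other coordinates. Condition on the latter. The event in question then says that, for each $n\in u$, the $j$th coordinate of the $n$th point lies in a prescribed section of $S$. The possible sections are $\emptyset$, $[a_j,b_j)$, $[0,b_j)$ for the first choice of $S$, and $[0,1)$, $[0,a_j)\cup[b_j,1)$, $[b_j,1)$ for the second. For $X^{(j-1)}$ the conditional probability is the product of the measures of the sections. For $X^{(j)}$ it is at most $\delta(a_j,b_j)$ times this product, by Lemma~\ref{one_d}. Therefore
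\begin{equation*}
\PP\left(\bigwedge_{n\in u}X^{(j)}_n\in S\right) \le \delta(a_j,b_j)\,\PP\left(\bigwedge_{n\in u}X^{(j-1)}_n\in S\right).
\end{equation*}
The claim follows by induction, since the points of $X^{(0)}$ are independent.
\end{proof}

The factor $e^{d'}$ cannot be replaced by an absolute constant, see \cite{DG21}.

\section{Probabilistic Bounds for the Star Discrepancy}
\label{PDB}

Following (O1), we treat boxes and their complements on the same footing.

\begin{definition}
A \emph{test set} is an anchored box or the complement of one. The class of all test sets is denoted by $\cT$.
\end{definition}

We have $\cT\subseteq\cD_0^d$, and $\Delta(S^c)=-\Delta(S)$ gives
\begin{equation}\label{no_modulus}
D_N^*(X)=\sup_{S\in\cT}\Delta(S).
\end{equation}
The following lemma takes over the role of the $\delta$-covers of \cite{DGS05} and of the bounds on their size in \cite{Gne08,GPW21,Gne24,Suz26a}.

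\begin{lemma}\label{rounding}
For every $\ell\in\N$ there is a family $\cF\subseteq\cT$ with $\emptyset\in\cF$ and $|\cF|\le(e(\ell+1))^d$ such that each $S\in\cT$ has a subset $\varphi(S)\in\cF$ satisfying
\begin{equation*}
S\setminus\varphi(S)\in\cD_0^d
\hspace{3ex}\text{and}\hspace{3ex}
\lambda^d\big(S\setminus\varphi(S)\big)\le1/\ell.
\end{equation*}
\end{lemma}

\begin{proof}
Put $m:=d\ell$. With each integer sequence $m=n_0\ge n_1\ge\cdots\ge n_d\ge0$ we associate the box $\prod_{j=1}^d[0,n_j/n_{j-1})$, understood to be empty if $n_d=0$. Its volume is $n_d/m$. Let $\cF$ consist of these boxes and their complements. Since $e^d\ge d^{d-1}/(d-1)!+d^d/d!=2d^d/d!$, we have
\begin{equation*}
|\cF|\le2\binom{m+d}{d}\le\frac{2d^d}{d!}(\ell+1)^d\le\big(e(\ell+1)\big)^d.
\end{equation*}

Let $B=[0,y)$. The recursion $n_j:=\lfloor y_jn_{j-1}\rfloor$ produces a box $B^-\subseteq B$ in $\cF$. The recursion $n_j:=\lceil y_jn_{j-1}\rceil$ produces a box $B^+\supseteq B$ in $\cF$; here $n_d=0$ occurs only if $B$ is empty. In both cases $|n_j-y_jn_{j-1}|\le1$, and as $y_j\le1$, induction gives $|n_j-my_1\cdots y_j|\le j$. So the volumes of $B^-$ and $B^+$ differ from that of $B$ by at most $d/m=1/\ell$. For $S=B$ take $\varphi(S):=B^-$, and for $S=B^c$ take $\varphi(S):=(B^+)^c$. Then $S\setminus\varphi(S)$ equals $B\setminus B^-$ or $B^+\setminus B$, respectively.
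\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $d,N\in\N$ and $\rho\ge0$. Let $X=(X_n)_{n=1}^N$ be uniformly distributed random points in $[0,1)^d$ that are lower $\cD_0^d$-$e^{\rho d}$-negatively dependent. Then for all $c>0$
\begin{equation}\label{tail}
\PP\left(D_N^*(X)\le c\sqrt{\frac dN}\,\right)\ge1-e^{-(1.7\,c^2-8-\rho)d}.
\end{equation}
Consequently, for each $q\in(0,1)$, with probability at least $q$,
\begin{equation}\label{quantile}
D_N^*(X)\le0.767\,\sqrt{8+\rho+\frac{\ln\big((1-q)^{-1}\big)}{d}}\,\sqrt{\frac dN}.
\end{equation}
Moreover,
\begin{equation}\label{mean}
\E[D_N^*(X)]\le\sqrt{\frac{8+\rho}{1.7}}\,\sqrt{\frac dN}.
\end{equation}
\end{theorem}

Clearly, \eqref{tail} implies \eqref{GH}. Likewise, \eqref{quantile} implies the second assertion of \cite[Theorem~4.4]{GH21}, in which $0.7729$ and $10.7042$ stand in place of $0.767$ and $8$. Choosing $\rho=0$ and, by Theorem~\ref{Thm_LHS}, $\rho=1$, we obtain the following corollary.

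\begin{corollary}\label{Cor}
Let $d,N\in\N$.
\begin{enumerate}
\item A Monte Carlo sample $X$ satisfies $\E[D_N^*(X)]\le2.17\sqrt{d/N}$, and $D_N^*(X)\le3\sqrt{d/N}$ with probability at least $0.9993$.
\item An LHS $X$, padded or not, satisfies $\E[D_N^*(X)]\le2.301\sqrt{d/N}$, and $D_N^*(X)\le3\sqrt{d/N}$ with probability at least $0.998$.
\end{enumerate}
In particular, \eqref{hnww} holds with $C=2.17$, and $N^*(\varepsilon,d)\le\lceil4.71\,d\varepsilon^{-2}\rceil$ for all $\varepsilon>0$.
\end{corollary}

\begin{remark}
The order $\sqrt{d/N}$ is attained by Monte Carlo samples if $N\ge d$, see \cite{Doe14}, and by Latin hypercube samples if $d\ge2$ and $N\ge1600d$, see \cite{DDG18}. Thus the order in Theorem~\ref{main} cannot be improved.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: The chain.}
Put $\sigma_0:=1/2$ and $\sigma_k:=25^{-k}$ for $k\ge1$. For $k\ge1$ let $\cF_k$ and $\varphi_k$ be given by Lemma~\ref{rounding} with $\ell=\sigma_k^{-2}=625^k$, and define
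\begin{equation*}
\cA_0:=\cF_1
\hspace{3ex}\text{and}\hspace{3ex}
\cA_k:=\{S\setminus\varphi_k(S)\,|\,S\in\cF_{k+1}\}.
\end{equation*}
For every $k\ge0$ we then have $\emptyset\in\cA_k\subseteq\cD_0^d$,
\begin{equation}\label{links}
\min\{\lambda^d(A),1/4\}\le\sigma_k^2\hspace{2ex}\text{for all $A\in\cA_k$,}
\hspace{3ex}\text{and}\hspace{3ex}
|\cA_k|\le e^{L_k},
\end{equation}
where $L_k:=d(1+(k+1)\ln626)$. Let $M_k:=\max_{A\in\cA_k}\Delta(A)$. Note that $M_k\ge0$, and that $M_k\le\sigma_k^2$ for $k\ge1$.

Given $S\in\cT$ and $K\in\N$, put $S_{K+1}:=S$ and $S_k:=\varphi_k(S_{k+1})$ for $k=K,\ldots,1$. Then $S$ is the disjoint union of $S_1\in\cA_0$, the sets $S_{k+1}\setminus S_k\in\cA_k$ with $1\le k<K$, and the set $S\setminus S_K$ of volume at most $\sigma_K^2$. Hence $\Delta(S)\le\sum_{k=0}^{K-1}M_k+\sigma_K^2$. Letting $K\to\infty$ and using \eqref{no_modulus}, we get
\begin{equation}\label{chain}
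D_N^*(X)\le\sum_{k=0}^\infty M_k.
\end{equation}

\emph{Step 2: The exponential moment.}
Put $\sigma:=\sum_{k\ge0}\sigma_k=13/24$ and $w_k:=\sigma_k/\sigma$. Then $\sum_kw_k=1$ and $\sum_kkw_k=25/312<1/12$. Since $\ln626<6.44$, it follows that
\begin{equation*}
\sum_{k=0}^\infty w_kL_k\le d\left(1+\frac{13}{12}\cdot6.44\right)\le8d.
\end{equation*}
Let $t>0$. By \eqref{chain} and the convexity of the exponential function,
\begin{equation*}
e^{tD_N^*(X)-8d}
\le\exp\left(\sum_{k=0}^\infty w_k\Big(\frac{tM_k}{w_k}-L_k\Big)\right)
\le\sum_{k=0}^\infty w_k\,e^{-L_k}\sum_{A\in\cA_k}e^{t\Delta(A)/w_k}.
\end{equation*}
By Lemma~\ref{deficit} and \eqref{links}, each term of the inner sum has expectation at most $\exp(\rho d+\sigma^2t^2/(2N))$, and there are at most $e^{L_k}$ such terms. As $\sigma^2/2=169/1152<1/6.8$, we conclude that
\begin{equation}\label{mgf}
\E\big[e^{tD_N^*(X)}\big]\le\exp\left((8+\rho)d+\frac{t^2}{6.8\,N}\right).
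\end{equation}

Markov's inequality with $t=3.4\,c\sqrt{dN}$ turns \eqref{mgf} into \eqref{tail}. Solving for $c$ gives \eqref{quantile}, because $1.7^{-1/2}<0.767$. Finally, \eqref{mgf} and Jensen's inequality yield $\E[D_N^*(X)]\le(8+\rho)d/t+t/(6.8N)$, and the choice $t=\sqrt{6.8(8+\rho)dN}$ gives \eqref{mean}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ais11}
C.~Aistleitner, Covering numbers, dyadic chaining and discrepancy, J.~Complexity 27 (2011), 531--540.

\bibitem{AH14}
C.~Aistleitner, M.~Hofer, Probabilistic discrepancy bound for Monte Carlo point sets, Math. Comp. 83 (2014), 1373--1381.

\bibitem{Dic26}
J.~Dick, Optimal polynomial tractability exponents for the inverse star discrepancy, arXiv:2607.23571 (2026).

\bibitem{Doe14}
B.~Doerr, A lower bound for the discrepancy of a random point set, J.~Complexity 30 (2014), 16--20.

\bibitem{DDG18}
B.~Doerr, C.~Doerr, M.~Gnewuch, Probabilistic lower bounds for the discrepancy of Latin hypercube samples, arXiv:1707.08481 (2017).

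\bibitem{DG21}
B.~Doerr, M.~Gnewuch, On negative dependence properties of Latin hypercube samples and scrambled nets, arXiv:2104.10799 (2021).

\bibitem{DGS05}
B.~Doerr, M.~Gnewuch, A.~Srivastav, Bounds and constructions for the star-discrepancy via $\delta$-covers, J.~Complexity 21 (2005), 691--709.

\bibitem{Gne08}
M.~Gnewuch, Bracketing numbers for axis-parallel boxes and applications to geometric discrepancy, J.~Complexity 24 (2008), 154--172.

\bibitem{Gne24}
M.~Gnewuch, Improved bounds for the bracketing number of orthants or revisiting an algorithm of Thi\'emard to compute bounds for the star discrepancy, arXiv:2401.00801 (2024).

\bibitem{GH21}
M.~Gnewuch, N.~Hebbinghaus, Discrepancy bounds for a class of negatively dependent random points including Latin hypercube samples, Ann. Appl. Probab. 31 (2021), 1944--1965.

\bibitem{GPW21}
M.~Gnewuch, H.~Pasing, C.~Wei\ss, A generalized Faulhaber inequality, improved bracketing covers, and applications to discrepancy, Math. Comp. 90 (2021), 2873--2898.

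\bibitem{HLP52}
G.~H.~Hardy, J.~E.~Littlewood, G.~P\'olya, Inequalities, 2nd ed., Cambridge University Press, 1952.

\bibitem{HNWW01}
S.~Heinrich, E.~Novak, G.~W.~Wasilkowski, H.~Wo\'zniakowski, The inverse of the star-discrepancy depends linearly on the dimension, Acta Arith. 96 (2001), 279--302.

\bibitem{Hin04}
A.~Hinrichs, Covering numbers, Vapnik--\v{C}ervonenkis classes and bounds for the star-discrepancy, J.~Complexity 20 (2004), 477--483.

\bibitem{Hoe63}
W.~Hoeffding, Probability inequalities for sums of bounded random variables, J.~Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{Jan04}
S.~Janson, Large deviations for sums of partly dependent random variables, Random Structures Algorithms 24 (2004), 234--248.

\bibitem{Mau03}
A.~Maurer, A bound on the deviation probability for sums of non-negative random variables, J.~Inequal. Pure Appl. Math. 4 (2003), Article~15.

\bibitem{MBC79}
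M.~D.~McKay, R.~J.~Beckman, W.~J.~Conover, A comparison of three methods for selecting values of input variables in the analysis of output from a computer code, Technometrics 21 (1979), 239--245.

\bibitem{Nie92}
H.~Niederreiter, Random Number Generation and Quasi-Monte Carlo Methods, SIAM, Philadelphia, 1992.

\bibitem{Oss87}
M.~Ossiander, A central limit theorem under metric entropy with $L_2$ bracketing, Ann. Probab. 15 (1987), 897--919.

\bibitem{PS97}
A.~Panconesi, A.~Srinivasan, Randomized distributed edge coloring via an extension of the Chernoff--Hoeffding bounds, SIAM J. Comput. 26 (1997), 350--368.

\bibitem{Suz26a}
K.~Suzuki, Asymptotically optimal bracketing covers for anchored boxes with applications to star discrepancy, arXiv:2608.00899 (2026).

\bibitem{Suz26b}
K.~Suzuki, Bounded independence for the inverse star discrepancy, arXiv:2608.15865 (2026).

\bibitem{Thi01}
E.~Thi\'emard, An algorithm to compute bounds for the star discrepancy, J.~Complexity 17 (2001), 850--880.

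\bibitem{Wei26}
C.~Wei\ss, Hammersley point sets and inverse of star-discrepancy; constant as quoted in \cite{Dic26,Suz26a}.

\bibitem{WGH20}
M.~Wnuk, M.~Gnewuch, N.~Hebbinghaus, On negatively dependent sampling schemes, variance reduction, and probabilistic upper discrepancy bounds, arXiv:1904.10796 (2019).

\end{thebibliography}

\end{document}
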